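\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gal}{\mathrm{Gal}}

\title[Few ramified primes and $X_0(15)(F)$ finite]{Imaginary quadratic fields $F$ with few ramified primes and $X_0(15)(F)$ finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

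\begin{abstract}
Evink showed by a $4$-descent that $X_0(15)$ has rank $0$ over $\Q(\sqrt{-p})$ for at least $87.5\%$ of the primes $p$ with root number $1$. Smith has since reached $100\%$ in the family of all imaginary quadratic fields, where the fields with boundedly many ramified primes have density zero. We prove that among the fields $\Q(\sqrt{-n})$ of root number $1$ for which $n$ has exactly $t$ prime factors, the rank is positive for a proportion $O(0.97^t)$. This remains true when only one prime factor tends to infinity and the others stay bounded. The corresponding bounds hold for the twists of every elliptic curve over $\Q$ with full rational $2$-torsion. They follow from a more precise result: one Frobenius element of $p$ controls the higher descents on most twists by $dp$, as $d$ runs through a fixed finite set.
\end{abstract}

\maketitle

\section{Introduction}
The modular curve $X_0(15)$ is an elliptic curve of rank $0$ over $\Q$ whose $2$-torsion is rational. Its rank over imaginary quadratic fields came to attention through the work of Caraiani and Newton \cite{CN}, whose modularity theorem assumes that this rank is $0$ (an assumption removed in the recent preprint \cite{OAmod}). For square-free $n>0$, the root number over $\Q(\sqrt{-n})$ equals $1$ exactly when
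\begin{equation}\label{eq:root}
n\equiv 0,1,2,3,4,5,8,12\bmod 15,
\end{equation}
see \cite[\S3]{Ev}. In the spirit of Goldfeld's conjecture, the rank should be $0$ for almost all such $n$, also when the number of prime factors of $n$ is prescribed.

Two extreme cases have been studied. For prime $n$, Evink \cite{Ev} obtains rank $0$ in $87.5\%$ of the cases. For unrestricted $n$, Smith \cite{Sm25}, building on \cite{Sm17,Sm22}, obtains $100\%$. Smith's theorem gives no information about integers with a fixed number $t$ of prime factors, as these have density zero. For such integers there are results from $2$-descent \cite{SD,Rh}, in the manner of Gerth's work on class groups \cite{Ge}, but a descent of bounded depth leaves a proportion undecided that does not tend to $0$ with $t$. Here we show that the proportion of exceptions is exponentially small in $t$.

Throughout, $E$ is an elliptic curve over $\Q$ with $E[2]\subset E(\Q)$. We write $E_n$ for its quadratic twist by $n$, and $r(n)$ for the $\Z_2$-corank of the $2^\infty$-Selmer group of $E_n/\Q$. This corank bounds the rank from above. Let $\cP_t(X)$ be the set of positive square-free $n\le X$ with exactly $t$ prime factors. Negative twists are covered by passing to $E_{-1}$.

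\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $E$, such that for every $t\geq1$
\[
\limsup_{X\to\infty}\frac{\#\{n\in\cP_t(X):r(n)\ge2\}}{\#\cP_t(X)}\le C\cdot0.97^t.
\]
\end{theorem}

The same bound holds when $n$ is a prime times a bounded cofactor. Families of this shape, with cofactor dividing $30$, are considered in \cite[\S5]{Ev}.

\begin{theorem}\label{thm:prime}
There is a constant $C$, depending only on $E$, such that for every $t\geq1$
\[
\limsup_{D\to\infty}\,\limsup_{X\to\infty}\frac{\#\{(d,p)\in\cP_t(D)\times\cP_1(X):r(dp)\ge2\}}{\#\cP_t(D)\cdot\#\cP_1(X)}\le C\cdot0.97^t.
\]
\end{theorem}

\begin{corollary}\label{cor:x015}
\begin{enumerate}[(i)]
\item Among the square-free $n>0$ with exactly $t$ prime factors that satisfy \eqref{eq:root}, those with $X_0(15)(\Q(\sqrt{-n}))$ finite have lower density $1-O(0.97^t)$.
\item Let $\varepsilon>0$. For infinitely many square-free $d>0$, the primes $p$ with $X_0(15)(\Q(\sqrt{-dp}))$ finite have upper density at least $1-\varepsilon$ among the primes for which $dp$ satisfies \eqref{eq:root}.
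\end{enumerate}
\end{corollary}

The preprint \cite{OAgold} proves that if the $2^\infty$-Selmer corank of an elliptic curve over $\Q$ is at most $1$, then it equals the analytic rank and the rank, and the Tate--Shafarevich group is finite; see also \cite{BT} for corank $0$. With that result, which we do not otherwise use, the two theorems give Goldfeld's prediction and the rank part of the Birch and Swinnerton-Dyer conjecture for all but $O(0.97^t)$ of these twists. We do not prove that the exceptions have density zero for any fixed $t$. In particular, the case of prime $n$ remains open.

Both theorems come from a statement about governing fields. Let $S_0$ consist of $2$ and the primes of bad reduction of $E$. A \emph{grid} of dimension $t$ and side $M$ is a set
\[
\cD=\{q_1\cdots q_t:q_i\in Q_i\},
\]
where $Q_1,\dots,Q_t$ are disjoint sets of $M$ primes outside $S_0$. Put $Q=\bigcup_iQ_i$ and $S=S_0\cup Q$. Starting from $L_0=\Q$, let $L_{i+1}$ be the compositum of the quadratic extensions of $L_i$ unramified outside $S\cup\{\infty\}$. We call a pair $(d,p)$ \emph{generic} if it satisfies the condition on Legendre symbols in Definition \ref{def:generic}. This condition fails with probability $O(0.97^t)$.

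\begin{theorem}\label{thm:grid}
Let $t\ge4$ and $\eta>0$, and let $M$ be sufficiently large in terms of $E,t,\eta$. For every grid $\cD$ of dimension $t$ and side $M$ there is a union of conjugacy classes $\cB\subset\gal(L_3/\Q)$, of density at most $\eta$, with the following property. For every prime $p\notin S$ with $\mathrm{Frob}_p\notin\cB$, apart from $O_{E,t,M}(1)$ exceptions,
\[
\#\{d\in\cD:(d,p)\text{ is generic and }r(dp)\ge2\}\le(C\cdot0.96^t+\eta)\,\#\cD .
\]
Here $C$ depends only on $E$.
\end{theorem}

We outline the proof. If $r(dp)\ge2$, then a certain pair of cocycles modulo $4$ lifts modulo every power of $2$. A reciprocity law compares the obstructions to lifting modulo $2^j$ for two primes $p$ and $p'$, at all points of the grid at once. Their difference is the sum of a term given by Frobenius elements in $L_3$ and a term which we cannot compute. However, the first term carries about $M^j$ random bits, whereas the second is described by $O(M^{j-1})$ bits. A union bound shows that the second can hardly ever cancel the first.

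Grids of twists, and the use of iterated commutators of inertia elements to govern higher descents, are due to Smith \cite{Sm17,Sm22}. Our reciprocity law is a relative of his governing field for $4$-Selmer groups \cite[Thm.~3.2]{Sm16}, and our choice of lattice plays the part of the isogeny argument of \cite{Sm25}. The principle that a shallow descent over an extension field sees a deeper descent over $\Q$ appears in \cite[Thm.~1.3]{Ev}. The new ingredients are the form of the reciprocity law and the counting argument. They require only one prime to vary, and no vanishing of R\'edei symbols among the others. We do not use Smith's theorems.

Section \ref{sec:descent} sets up the descent in terms of cocycles. Section \ref{sec:selmer} treats the first descent and shows that most pairs are generic. Section \ref{sec:higher} contains the reciprocity law and the proofs of the results above, and section \ref{sec:remarks} discusses the limits of the method.

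\section{$2^k$-descent}\label{sec:descent}
We begin with notation. For every place $v$ choose a decomposition group $G_v\subset G_\Q$. For an odd prime $q$ let $\sigma_q\in G_q$ be a Frobenius element and let $\tau_q\in G_q$ lift a generator of tame inertia. These choices are fixed, except at the varying prime $p$, where we allow all of them. A prime $p$ together with such a choice is a \emph{marked prime}. Let $\chi_n:G_\Q\to\{\pm1\}$ be the character of $\Q(\sqrt n)$, and let $[n]:G_\Q\to\FF_2$ be its additive version. For a Galois module $N$ put $N_n=N\otimes\chi_n$. Cochains are continuous, and $\partial$ denotes the coboundary.

For a finite set of primes $\Sigma\supset S_0$, let $\Gamma_\Sigma$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. It is generated by one inertia group for each prime in $\Sigma$, because this holds for its Frattini quotient. Moreover
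\begin{equation}\label{eq:h2}
\dim H^2(\Gamma_\Sigma,\FF_2)\le\#\Sigma,
\end{equation}
since this group embeds in $H^2(\Z[1/\Sigma],\mu_2)=\mathrm{Br}(\Z[1/\Sigma])[2]$. Our reference for Galois cohomology is \cite{NSW}.

Let $T$ be the $2$-adic Tate module of $E$, with Galois action $\rho$ and Weil pairing $\langle\,,\rangle$, and let $V=T\otimes\Q_2$. Since $E[2]$ is rational, $\rho$ factors through $\Gamma_{S_0}$, and
\[
\theta(\sigma)=\tfrac12(1-\rho(\sigma))
\]
lies in $\mathrm{End}(T)$. Let $\cA$ be the $\Z_2$-algebra generated by all $\theta(\sigma)$.

\begin{lemma}\label{lem:lattice}
There is a finite set $\cN$ of $\cA$-stable lattices of the form $T_1\oplus T_2\subset V\oplus V$ with the following property. If $N\subset V\otimes\Q_2^2$ is a finitely generated $\cA$-module that is not contained in $V\otimes\ell$ for any line $\ell$, then $N\in\cN$ after a change of basis of $\Q_2^2$.
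\end{lemma}
\begin{proof}
If $c$ is a complex conjugation, then $\theta(c)$ is an idempotent of rank one. In an eigenbasis $v_1,v_2$ of $T$ we therefore have $\cA=\left(\begin{smallmatrix}\Z_2&I_1\\ I_2&\Z_2\end{smallmatrix}\right)$. The ideals $I_1,I_2$ are non-zero, because $V$ is irreducible \cite[Ch.~IV, \S2.1]{Se}. Thus $N=(v_1\otimes H_1)\oplus(v_2\otimes H_2)$, where $H_1$ and $H_2$ span the same subspace of $\Q_2^2$. By assumption both are lattices. Take a basis of $H_1$ adapted to $H_2$. Then $N=T_1\oplus T_2$, where each $T_i$ is $\cA$-stable and of the form $\Z_2v_1\oplus2^a\Z_2v_2$. Stability leaves finitely many values of $a$.
\end{proof}

For $N\in\cN$ define Galois-equivariant pairings $N\times N\to\Z_2(1)$ by
\[
b\big((x,y),(x',y')\big)=2^{a}\langle x,y'\rangle,\qquad s(u,u')=b(u,u')+b(u',u),
\]
where $a\in\Z$ is chosen to make $b$ surjective. Taking $u=(x,0)$ and $u'=(0,y')$ shows that
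\begin{equation}\label{eq:sodd}
s\not\equiv0\bmod2 .
\end{equation}
We fix a generator of $\Z_2(1)$ and so identify it with $\Z_2$ as a group.

Recall that $r(n)=\dim H^1_f(\Q,V_n)$, that $H^1(\Q_v,V_n)=0$ for $v\ne2$, and that $H^1_f(\Q_2,V_n)$ is isotropic for the local Tate pairing. Call a cocycle $G_v\to N_n$ a \emph{Kummer cocycle} if its class in $H^1(\Q_v,V_n)^2$ lies in $H^1_f(\Q_v,V_n)^2$. Kummer cocycles form a group, and if one of them takes values in $2N$, then its half is again a Kummer cocycle. The group $H^2(\Q_v,\Z_2(1))$ is $\Z_2$ for finite $v$ and $0$ for $v=\infty$, so it is torsion-free. Hence, with cup products formed using $b$,
\begin{equation}\label{eq:isotropy}
\text{the cup product of two Kummer cocycles is trivial in }H^2(\Q_v,\Z_2(1)).
\end{equation}

From now on $d=q_1\cdots q_t$, where $q_1,\dots,q_t,p$ are distinct primes outside $S_0$ and $p$ is marked.

\begin{definition}\label{def:solution}
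Let $N\in\cN$ and $k\ge1$. A \emph{$k$-solution} for $(d,p)$ is a cocycle $\xi:G_\Q\to(N/2^kN)_{dp}$ such that
\begin{enumerate}[(i)]
\item $\xi$ vanishes on $G_p$, and on the inertia groups of all primes outside $S_0$ that do not divide $d$;
\item for every place $v$, the restriction $\xi|_{G_v}$ is the reduction of a Kummer cocycle.
\end{enumerate}
Put $u_i=\xi(\tau_{q_i})$. We call $\xi$ \emph{spread} if $s(u_{i_1}-u_{i_2},u_{i_3}-u_{i_4})$ is odd for some four distinct indices $i_1,\dots,i_4$.
\end{definition}

At primes outside $S_0$ that do not divide $d$, condition (ii) follows from (i), since unramified cocycles lift.

\begin{lemma}\label{lem:exist}
If $r(dp)\ge2$, there are $N\in\cN$ and a cocycle $G_\Q\to N_{dp}$ whose values generate $N$ over $\cA$ and whose reduction modulo $2^k$ is a $k$-solution for every $k$.
\end{lemma}
\begin{proof}
Take cocycles $x,y$ representing independent classes in $H^1_f(\Q,V_{dp})$. As $H^1(\Q_p,V_{dp})=0$, we may subtract coboundaries so that both vanish on $G_p$. At a prime outside $S_0$ not dividing $dp$ they are local coboundaries in an unramified module, so they vanish on inertia. Now apply Lemma \ref{lem:lattice} to the $\cA$-module generated by the values of $(x,y)$.
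\end{proof}

\section{$2$-Selmer group computations}\label{sec:selmer}
We now show that there are usually few $1$-solutions, and that those coming from Lemma \ref{lem:exist} are usually spread. This is a first moment computation of a standard kind; compare \cite{HB,SD,PT}.

Let $K_0=\Q(\sqrt{-1},\sqrt\ell:\ell\in S_0)$. The \emph{symbols} of a list of distinct primes outside $S_0$ are their Frobenius elements in $\gal(K_0/\Q)$, together with one Legendre symbol for each pair in the list. The other Legendre symbol of a pair is then given by quadratic reciprocity.

Fix $N\in\cN$ and put $W=N/2N$, a trivial Galois module of order $16$. A \emph{pattern} is a homomorphism
\[
\xi=\xi_0+\sum_{i=1}^t[q_i]u_i:G_\Q\to W,\qquad\xi_0\in\mathrm{Hom}(\gal(K_0/\Q),W),\quad u_i\in W.
\]
Every $1$-solution is a pattern, and we define spread patterns as in Definition \ref{def:solution}. A cocycle $G_{q_i}\to N_{dp}$ is a coboundary in $V_{dp}^2$, and $\tau_{q_i}$ acts as $-1$. So the cocycle is $\sigma\mapsto\frac12(1-\chi_{dp}(\sigma)\rho(\sigma))u$, where $u$ is its value at $\tau_{q_i}$. If $\sigma_i\in G_{q_i}$ is a Frobenius element fixing $\sqrt{dp}$, a $1$-solution therefore satisfies $\xi(\sigma_i)=\theta(\sigma_i)u_i$. Written out, this says
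\begin{equation}\label{eq:local}
\xi_0(\sigma_i)+\theta(\sigma_i)u_i+[p](\sigma_i)u_i+\sum_{i'\ne i}[q_{i'}](\sigma_i)(u_i+u_{i'})=0 .
\end{equation}
We call a pattern \emph{realised} if \eqref{eq:local} holds for all $i$. The map $\theta:G_\Q\to\cA/2\cA$ is additive and factors through $\gal(K_0/\Q)$. Hence \eqref{eq:local} involves only the symbols of $q_1,\dots,q_t,p$.

\begin{definition}\label{def:generic}
The pair $(d,p)$ is \emph{generic} if, for each $N\in\cN$, at most $2^{t/20}$ patterns are realised, and every realised pattern whose image generates $W$ over $\cA$ is spread.
\end{definition}

\begin{lemma}\label{lem:generic}
Let $(d,p)$ be generic. For each $N\in\cN$ there are at most $2^{t/10}$ $2$-solutions. If $r(dp)\ge2$, then some spread $2$-solution lifts to a $k$-solution for every $k\ge2$.
\end{lemma}
\begin{proof}
Reduction modulo $2$ is a homomorphism from $2$-solutions to $1$-solutions, and every element of its kernel is twice a $1$-solution. This gives the bound. The second claim follows from Lemma \ref{lem:exist}.
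\end{proof}

\begin{proposition}\label{prop:generic}
If the symbols of $q_1,\dots,q_t,p$ are chosen uniformly at random, then $(d,p)$ fails to be generic with probability $O_E(t^{16}2^{-t/20})$, which is $O_E(0.97^t)$.
\end{proposition}
\begin{proof}
We may assume $t>16$. Fix $N$. Given a pattern, let $I_0$ be the set of indices $i$ for which $u_i$ occurs only once among $u_1,\dots,u_t$, and let $I_1$ be its complement. Then $\#I_0\le16$. Let $a+U$ be the affine span of the $u_i$ with $i\in I_1$. The \emph{shape} of the pattern consists of $\xi_0$, $I_0$, $(u_i)_{i\in I_0}$ and $a+U$. There are $O_E(t^{16})$ shapes. We use \eqref{eq:local} only for $i\in I_1$.

Fix a shape. Modulo $U$, the equation with index $i$ reads
\begin{equation}\label{eq:modU}
\xi_0(\sigma_i)+\theta(\sigma_i)u_i+[p](\sigma_i)u_i+\sum_{i'\in I_0}[q_{i'}](\sigma_i)(u_i+u_{i'})\in U .
\end{equation}
The symbols occurring here are independent for different $i$. Let $\pi$ be the probability that \eqref{eq:modU} holds when $u_i\in a+U$ is also chosen uniformly. The condition is a system of equations of degree at most $2$ over $\FF_2$, so $\pi=1$ or $\pi\le3/4$.

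Now fix a pattern of this shape, and all symbols except the Legendre symbols of pairs in $I_1$. If \eqref{eq:modU} holds for all $i\in I_1$, then \eqref{eq:local} prescribes the image of the remaining symbols under a linear map to $U^{I_1}$. The dual of the cokernel of this map consists of the tuples $(\nu_i)$ of linear forms on $U$ with
\[
(\nu_i+\nu_{i'})(u_i+u_{i'})=0\qquad\text{for all }i,i'\in I_1 .
\]
If $u_i=u_{i''}$, then $\nu_i+\nu_{i''}$ kills every $u_i+u_{i'}$. These vectors span $U$, so $\nu_i=\nu_{i''}$. The cokernel thus has order at most $16^{16}$, and the prescribed image occurs with probability at most $16^{16}(\#U)^{-\#I_1}$. Summing over the $u_i\in a+U$, the expected number of realised patterns of the given shape is at most $16^{16}\pi^{\#I_1}$.

In particular, the expected number of realised patterns is $O_E(t^{16})$. By Markov's inequality, more than $2^{t/20}$ are realised with probability $O_E(t^{16}2^{-t/20})$.

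Suppose that $\pi=1$. Varying $[p](\sigma_i)$ in \eqref{eq:modU} shows that $a+U=U$. Varying $[q_{i'}](\sigma_i)$ shows that $u_{i'}\in U$ for $i'\in I_0$. Taking $u_i=0$ shows that $\xi_0$ has values in $U$, and then $\theta(\sigma)U\subset U$ for all $\sigma$. So $U$ is an $\cA$-module containing the image of the pattern. If this image generates $W$, then $U=W$. By \eqref{eq:sodd}, $s$ is then odd on two differences of values $u_i$ with $i\in I_1$. Each value appears at most twice in these differences and is taken at least twice by the pattern, so we can choose four distinct indices. Hence the pattern is spread.

It follows that the expected number of realised patterns that generate $W$ and are not spread is $O_E(t^{16}(3/4)^t)$.
\end{proof}

The next lemma is of a well-known type, see \cite{Ge,Rh}. We sketch no more than is needed for the version with $K_0$, but the argument below is complete. We use Landau's formula $\#\cP_t(X)\sim X(\log\log X)^{t-1}/((t-1)!\log X)$. Put
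\[
X_0=\exp\big((\log\log X)^3\big),\qquad X_1=\exp\big(\log X/(\log\log X)^3\big).
\]

\begin{lemma}\label{lem:equi}
Fix $t$ and let $X\to\infty$. Almost all $n\in\cP_t(X)$ have one prime factor above $X_1$ and all others in $(X_0,X_1]$. List the largest prime factor last and the others in random order. Then the symbols of this list are asymptotically uniformly distributed.
\end{lemma}
\begin{proof}
We have $\sum_{X_0<q\le X_1}1/q\sim\log\log X$ and $X_1=X^{o(1)}$. The first claim thus follows from the prime number theorem and Landau's formula.

Cut $(X_0,X_1]$ and $(X_1,X]$ into intervals whose endpoints have ratio between $1+1/\log X$ and $1+2/\log X$. This divides the lists among $(\log X)^{O(1)}$ boxes. Lists with a repeated prime are negligible, and by Landau's formula so are the boxes cut by the condition $n\le X$. We sum a non-trivial character of the group of symbols over each remaining box.

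Suppose that the character involves the Legendre symbol of some pair. We fix the other primes and apply the bound \cite[Lemma 2]{FI}
\[
\sum_{m\le A}\sum_{n\le B}\alpha_m\beta_n\Big(\frac mn\Big)\ll(AB^{5/6}+A^{5/6}B)(\log3AB)^{7/6},
\]
valid for coefficients bounded by $1$ and supported on odd square-free integers. The total over all boxes is at most $XX_0^{-1/6}(\log X)^{O(1)}$, which is negligible. Otherwise the character is a product of Dirichlet characters of fixed modulus, one of them non-trivial. Then the prime number theorem in arithmetic progressions gives cancellation in each box.
\end{proof}

\section{Relation to higher descents}\label{sec:higher}
Fix a grid $\cD$ of dimension $t\ge4$ and side $M$, and an integer $k$ with $2\le k\le t-2$. Until the proof of Theorem \ref{thm:grid}, implied constants depend only on $E$ and $t$. Let $\Gamma^{(i)}\subset\Gamma_S$ be the subgroup fixing $L_i$, so that $\Gamma^{(i+1)}$ is the closed subgroup generated by the squares in $\Gamma^{(i)}$. We first parametrise the solutions for all $d\in\cD$ simultaneously.

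Choose a finite set $\Omega\subset G_\Q$ that contains, for each $v\in S_0\cup\{\infty\}$, elements of $G_v$ generating its maximal pro-$2$ quotient. Put $I=\Omega\sqcup\{1,\dots,t\}$. A $k$-solution $\xi$ for $(d,p)$, with $d\in\cD$ and $p\notin S$, factors through $\Gamma_{S\cup\{p\}}$. This group is generated by $\Omega$, the $\tau_q$ with $q\in Q$, and $\tau_p$. So $\xi$ is determined by its \emph{coordinates}
\[
a\in(N/2^kN)^I,\qquad a_\gamma=\xi(\gamma)\quad(\gamma\in\Omega),\qquad a_i=\xi(\tau_{q_i}).
\]

Let $m$ be a product of $\omega(m)\ge0$ primes taken from distinct sets $Q_i$, and let $\one_m:\cD\to\{0,1\}$ be the indicator function of $m\mid d$. The $\Z_2$-span $\Lambda$ of the functions $2^{\omega(m)}\one_m$ is a ring. It contains $d\mapsto\chi_d(\sigma)$ for every $\sigma$, because
\[
\chi_d(\sigma)=\prod_{i=1}^t\Big(1-2\sum_{q\in Q_i,\ \chi_q(\sigma)=-1}\one_q(d)\Big).
\]
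Let $R=\Lambda\otimes\cA$, viewed as a ring of functions $\cD\to\cA$. Write $e_\iota$ for the standard basis of $\cA^I$. Let $\cF$ be the left $R$-module of functions $\cD\to\cA^I$ generated by the $e_\gamma$ with $\gamma\in\Omega$ and the $\one_qe_i$ with $q\in Q_i$. Note that
\begin{equation}\label{eq:2F}
2\cF\subset R^I .
\end{equation}
We let $\sigma\in\Gamma_S$ act on $\cF$ through the element $d\mapsto\chi_d(\sigma)\rho(\sigma)$ of $R$. Then $\tau_q$ acts as $1-2\cdot\one_q$, and $\Gamma^{(1)}$ acts trivially on $\cF/2\cF$. For $f:\cD\to\cA^I$ we put $f[d,a]=\sum_{\iota\in I}f_\iota(d)a_\iota$.

Let $\Phi_p$ be the free pro-$2$ group on $\Omega$, the $\tau_q$ with $q\in Q$, and $\tau_p$. It maps onto $\Gamma_{S\cup\{p\}}$. Let $U_p:\Phi_p\to\cF\otimes\chi_p$ be the cocycle with
\[
U_p(\gamma)=e_\gamma,\qquad U_p(\tau_q)=\one_qe_i\quad(q\in Q_i),\qquad U_p(\tau_p)=0 .
\]
Omitting $\tau_p$ and the twist by $\chi_p$ gives a free group $\Phi$ mapping onto $\Gamma_S$, and a cocycle $U_0:\Phi\to\cF$. Let $\Pi_p\subset\Phi_p$ be the preimage of the image of $G_p$, and let $J_p\subset\cF$ be the $R$-module generated by $U_p(\Pi_p)$. Then $U_p$ induces a cocycle $\Gamma_{S\cup\{p\}}\to(\cF/J_p)\otimes\chi_p$ that vanishes on $G_p$.

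A vector $a\in(N/2^kN)^I$ gives the coordinates of a cocycle satisfying Definition \ref{def:solution}(i) if and only if
\begin{equation}\label{eq:relations}
f[d,a]\equiv0\bmod2^k\qquad\text{for all }f\in J_p .
\end{equation}
In that case the cocycle is $\sigma\mapsto U_p(\sigma)[d,a]$.

\begin{lemma}\label{lem:types}
Fix a coset of $\Gamma^{(2)}$ in $\Gamma_S$, and consider the marked primes $p\notin S$ with $\sigma_p$ in this coset.
\begin{enumerate}[(i)]
\item The $R$-module $J_p$ is generated by $O(M)$ elements.
\item The characters $\chi_p|_{G_v}$ for $v\in S\cup\{\infty\}$ and the module $J=J_p+2\cF$ do not depend on $p$. Modulo $J$, the cocycles $U_p$ and $U_0$ induce the same cocycle $\bar U:\Gamma_S\to\cF/J$. It vanishes on $\Gamma^{(2)}$.
\item These marked primes can be divided into $\exp(O(M^{k+1}))$ \emph{types}, such that for primes of the same type and any $d\in\cD$, the $k$-solutions have the same coordinates, and $k$-solutions with equal coordinates agree on $G_v$ for all $v\in S\cup\{\infty\}$.
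\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group $\Phi_p$ has $O(M)$ generators. By \eqref{eq:h2} and the five-term exact sequence, the kernel of $\Phi_p\to\Gamma_{S\cup\{p\}}$ is generated as a closed normal subgroup by $O(M)$ elements. On this kernel $U_p$ is an equivariant homomorphism. So the images of these elements and of a lift of $\sigma_p$ generate $J_p$.

(ii) The claim on $\chi_p$ is quadratic reciprocity. Modulo $2\cF$, the cocycle $U_p$ is the pull-back of $U_0$ along the map $\Phi_p\to\Phi$ that kills $\tau_p$. The image of $\Pi_p$ in $\Phi$ is the preimage of the closed subgroup of $\Gamma_S$ generated by $\sigma_p$. Moreover $U_0\bmod2\cF$ is a homomorphism on the Frattini subgroup of $\Phi$, so it vanishes on the Frattini subgroup of that group, which maps onto $\Gamma^{(2)}$. The remaining claims follow.

(iii) Let the type of $p$ be the list of the generators from (i) and of the values of $U_p$ at lifts of the $\sigma_q$ with $q\in Q$, all regarded as functions $\cD\to(\cA/2^k\cA)^I$. The image of $\cF$ in this group of functions has $O(M^k)$ generators, as only the terms $2^{\omega(m)}\one_m$ with $\omega(m)<k$ survive. The list has length $O(M)$, so there are $\exp(O(M^{k+1}))$ types. The type determines the condition \eqref{eq:relations}. Together with $a$, it determines the values of the cocycle on $\Omega$ and on all $\sigma_q,\tau_q$ with $q\in Q$. Hence it determines the restrictions to the groups $G_v$, and with them Definition \ref{def:solution}(ii).
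\end{proof}

Fix a coset and a type, and put $j=k+2$. Let $Y$ be a finite set of triples $y=(d,N,a)$ with $d\in\cD$, $N\in\cN$ and $a\in N^I$, such that $a\bmod2^k$ gives the coordinates of a $k$-solution. Put $A=(\Z/2^j\Z)^Y$. For functions $f,f':\cD\to\cA^I$ define
\[
B(f,f')=\big(b(f[d,a],f'[d,a])\big)_{(d,N,a)\in Y}\in A .
\]
This pairing is $\Lambda$-bilinear. It is Galois-equivariant on $\cF\times\cF$ when $G_\Q$ acts on $A$ by the cyclotomic character. As $2k\ge j$, condition \eqref{eq:relations} gives
\begin{equation}\label{eq:JJ}
B(J_p,J_p)=0 .
\end{equation}

Every homomorphism $\lambda:A\to\mu_{2^\infty}$ is equivariant. We write $\mu_{2^\infty}$ additively and identify $\mu_2$ with $\FF_2$. If $\lambda$ kills $2B(J,\cF)$ and $2B(\cF,J)$, then $2\lambda B$ is an $\FF_2$-valued pairing on $\cF/J$, and we obtain a cocycle
\[
c_\lambda=2\lambda B(\bar U\cup\bar U)\in Z^2(\Gamma_S,\FF_2).
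\]
We call $\lambda$ \emph{admissible} if in addition $c_\lambda=\partial\phi_\lambda$ for a cochain $\phi_\lambda:\Gamma_S\to\FF_2$. Since $\bar U$ vanishes on $\Gamma^{(2)}$,
\begin{equation}\label{eq:phi}
\phi_\lambda(\sigma z)=\phi_\lambda(\sigma)+\phi_\lambda(z)\qquad(\sigma\in\Gamma_S,\ z\in\Gamma^{(2)}).
\end{equation}
So $\phi_\lambda$ restricts to a character of $\Gamma^{(2)}/\Gamma^{(3)}$. Two choices of $\phi_\lambda$ differ by a character of $\Gamma_S$. The restriction is therefore independent of the choice, and additive in $\lambda$.

\begin{lemma}\label{lem:index}
The admissible $\lambda$ form the annihilator of a subgroup $\cK\subset A$ with $\#\cK\le\exp(O(M^{j-1}))$.
\end{lemma}
\begin{proof}
They form a subgroup of the dual of $A$, and we bound its index. By \eqref{eq:2F}, the set $B(2\cF,2\cF)$ lies in the $\Lambda$-span of $O(1)$ vectors. As a group this span has $O(M^{j-1})$ generators. By \eqref{eq:2F}, \eqref{eq:relations} and Lemma \ref{lem:types}(i), the sets $B(J_p,2\cF)$ and $B(2\cF,J_p)$ lie in the $\Lambda$-span of $O(M)$ vectors in $2^kA$. These vectors are killed by $4$, so their span has $O(M^2)$ generators as a group. Finally, by \eqref{eq:h2} the condition on $c_\lambda$ multiplies the index by at most $2^{\#S}$.
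\end{proof}

We can now state the reciprocity law.

\begin{proposition}\label{prop:reciprocity}
Let $p\ne p'$ be marked primes in the given coset and of the given type, and write $\sigma_{p'}=\sigma_pz$ with $z\in\Gamma^{(2)}$. Let $Y'\subset Y$. Suppose that for each $(d,N,a)\in Y'$, both $(d,p)$ and $(d,p')$ have a $j$-solution with coordinates congruent to $a$ modulo $4$. Then $\phi_\lambda(z)=0$ for every admissible $\lambda$ that factors through $(\Z/2^j\Z)^{Y'}$.
\end{proposition}
\begin{proof}
Lift the cocycle $\Gamma_{S\cup\{p\}}\to(\cF/J_p)\otimes\chi_p$ to a cochain $U$ with values in $\cF\otimes\chi_p$ that vanishes on $G_p$. For each $(d,N,a)\in Y'$ let $\alpha=U[d,a]\bmod2^j$, and let $\xi$ be the given $j$-solution. We suppress the index in $Y'$, and regard everything as a cochain on $G_\Q$. Then $\alpha\bmod2^k$ is a $k$-solution, so
\begin{equation}\label{eq:congruences}
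\partial\alpha\equiv0\bmod2^k,\qquad\alpha\equiv\xi\bmod4 .
\end{equation}
Define $U',\alpha',\xi'$ in the same way for $p'$. We will show that
\[
\kappa=\lambda(\alpha\cup\alpha')-\lambda\big((\alpha-\xi)\cup\xi+\xi'\cup(\alpha'-\xi')\big)+[pp']\cup\phi_\lambda
\]
is a cocycle with values in $\mu_{2^\infty}$, and then compute its local invariants.

The cochain $w=\lambda(\alpha\cup\alpha')=\lambda B(U\cup U')$ naturally takes values in $\mu_{2^\infty}\otimes\chi_{pp'}$. Its coboundary in that module is
\[
\lambda B(\partial U\cup U')-\lambda B(U\cup\partial U').
\]
Here $\partial U$ takes values in $J_p$. We have $\lambda B(J_p,J)=0$ by \eqref{eq:JJ} and admissibility, and likewise $\lambda B(J,J_{p'})=0$. Modulo $J$, the cochains $U,U'$ agree and so do the two twisted actions. We may therefore replace $U'$ by $U$ in the first term, and $U$ by $U'$ in the second. Since $2w=c_\lambda$, removing the twist by $\chi_{pp'}$ changes the coboundary by $[pp']\cup c_\lambda$. Thus in $\mu_{2^\infty}$ we have
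\[
\partial w=\lambda(\partial\alpha\cup\alpha-\alpha'\cup\partial\alpha')+[pp']\cup c_\lambda .
\]
On the other hand, \eqref{eq:congruences} and $j=k+2$ give
\[
\partial\big((\alpha-\xi)\cup\xi+\xi'\cup(\alpha'-\xi')\big)=\partial\alpha\cup\xi-\xi'\cup\partial\alpha'=\partial\alpha\cup\alpha-\alpha'\cup\partial\alpha' .
\]
As $\partial([pp']\cup\phi_\lambda)=[pp']\cup c_\lambda$, we conclude that $\partial\kappa=0$.

\smallskip
\textbf{Case 1:} $v\in S\cup\{\infty\}$. On $G_v$ we have $\chi_p=\chi_{p'}$, and
\[
\kappa=\lambda\big((\alpha-\xi')\cup(\alpha'-\xi)+\xi\cup\xi+\xi'\cup\xi'-\xi'\cup\xi\big).
\]
By Lemma \ref{lem:types}(iii) and \eqref{eq:congruences}, both $\alpha-\xi'$ and $\alpha'-\xi$ are divisible by $4$ on $G_v$. Each is congruent modulo $2^k$ to a Kummer cocycle. Their cup product is therefore congruent modulo $2^{k+2}$ to the cup product of these Kummer cocycles. The other three terms are also reductions of cup products of Kummer cocycles. By \eqref{eq:isotropy} the invariant at $v$ is $0$.

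\smallskip
\textbf{Case 2:} $v\notin S\cup\{\infty,p,p'\}$. The restriction of $\kappa$ is inflated from the unramified quotient $\hat\Z$ of $G_v$, so the invariant is $0$.

\smallskip
\textbf{Case 3:} $v=p$ or $p'$. On $G_p$ the cochains $\alpha$, $\xi$ and $\bar U$ vanish. Hence $\phi_\lambda|_{G_p}$ is an unramified character, and
\[
\kappa=[p]\cup\phi_\lambda+\big([p']\cup\phi_\lambda-\lambda(\xi'\cup(\alpha'-\xi'))\big).
\]
The term in brackets is thus a cocycle, and it is inflated from $\hat\Z$. So the invariant at $p$ is that of $[p]\cup\phi_\lambda$, namely $\frac12\phi_\lambda(\sigma_p)$. On $G_{p'}$ the cochains $\alpha'$, $\xi'$ and $\bar U$ vanish, and in the same way the invariant at $p'$ is $\frac12\phi_\lambda(\sigma_{p'})$.

\smallskip
The local invariants of a Brauer class sum to zero. Hence $\phi_\lambda(\sigma_p)=\phi_\lambda(\sigma_{p'})$, and \eqref{eq:phi} gives $\phi_\lambda(z)=0$.
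\end{proof}

Next we evaluate $\phi_\lambda$ on some commutators. Let $\nu$ range over the tuples $(m;i_1,\dots,i_4)$, where $m$ is a product of $j$ primes from distinct sets $Q_i$, and $i_1,\dots,i_4$ are four distinct indices among those used by $m$. There are $O(M^j)$ such tuples. Define $w_\nu\in A$ by
\[
w_\nu(d,N,a)=2^{j-1}\one_m(d)\,s(a_{i_1}-a_{i_2},a_{i_3}-a_{i_4}).
\]

\begin{lemma}\label{lem:commutator}
For each $\nu$ there is $z_\nu\in\Gamma^{(2)}$ such that $\phi_\lambda(z_\nu)=\lambda(w_\nu)$ for all admissible $\lambda$.
\end{lemma}
\begin{proof}
If the actions of $\sigma,\tau\in\Phi$ on $\cF$ commute, then
\[
U_0(\sigma\tau\sigma^{-1}\tau^{-1})=(1-\tau)U_0(\sigma)-(1-\sigma)U_0(\tau).
\]
For $q\in Q_i$ and $q'\in Q_{i'}$ with $i\ne i'$, the commutator of $\tau_q$ and $\tau_{q'}$ thus has value $2\cdot\one_{qq'}(e_i-e_{i'})$. It acts trivially, so each further commutator with some $\tau_{q''}$ multiplies the value by $2\cdot\one_{q''}$.

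Write $m=m_1m_2$, where $m_2$ is the product of the primes with indices $i_3,i_4$. We obtain $h,h'\in\Gamma^{(1)}$ at which $\bar U$ is represented by
\[
f=2^{j-3}\one_{m_1}(e_{i_1}-e_{i_2}),\qquad f'=2\cdot\one_{m_2}(e_{i_3}-e_{i_4}).
\]
Put $z_\nu=(h'h)^{-1}hh'\in\Gamma^{(2)}$. By \eqref{eq:phi},
\begin{align*}
\phi_\lambda(z_\nu)&=\phi_\lambda(hh')+\phi_\lambda(h'h)=c_\lambda(h,h')+c_\lambda(h',h)\\
&=\lambda\big(2B(f,f')+2B(f',f)\big)=\lambda(w_\nu).\qedhere
\end{align*}
\end{proof}

For a marked prime $p\notin S$ and $l\ge2$, let $Y_l(p)$ be the set of triples $(d,N,\bar a)$ such that $d\in\cD$, the pair $(d,p)$ is generic, and $\bar a\in(N/4N)^I$ gives the coordinates of a spread $2$-solution that lifts to an $l$-solution. These sets decrease with $l$.

\begin{proposition}\label{prop:decay}
Let $\eta>0$, and let $M$ be sufficiently large in terms of $E,t,\eta$. There is a subset $\cB_k\subset\Gamma_S/\Gamma^{(3)}$ of density at most $\eta/t$ such that
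\begin{equation}\label{eq:decay}
\#Y_{k+2}(p)\le\max\big(\tfrac45\#Y_k(p),\ \eta M^t\big)
\end{equation}
for every marked prime $p\notin S$ with $\sigma_p\notin\cB_k$, apart from $O_{E,t,M}(1)$ values of $p$.
\end{proposition}
\begin{proof}
Call a marked prime \emph{bad} if \eqref{eq:decay} fails. Fix a coset and a type that contain a bad marked prime $p_0$. We count $p_0$ among the exceptions. This is allowed, because the numbers of cosets and types are bounded in terms of $E,t,M$.

By Lemma \ref{lem:types}, the set $Y_k(p)$ is the same for all $p$ of this coset and type. For each of its elements choose $a\in N^I$ lifting $\bar a$ such that $a\bmod2^k$ gives the coordinates of a $k$-solution. Let $Y$ be the resulting set, which we identify with $Y_k(p)$. As $p_0$ is bad, $\#Y\ge\eta M^t$.

By duality there is a homomorphism $\psi:\Gamma^{(2)}/\Gamma^{(3)}\to A/\cK$ with $\phi_\lambda(z)=\lambda(\psi(z))$ for all admissible $\lambda$. Let $p\ne p_0$ be another bad marked prime of this coset and type, and write $\sigma_p=\sigma_{p_0}z$. The set $Y'=Y_{k+2}(p)\cap Y_{k+2}(p_0)$ has at least $\frac35\#Y$ elements. By Proposition \ref{prop:reciprocity} and duality, $\psi(z)$ has a representative that vanishes on $Y'$. So $z$ lies in
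\[
Z=\{z\in\Gamma^{(2)}/\Gamma^{(3)}:\text{some representative of $\psi(z)$ has at least $\tfrac35\#Y$ zero entries}\}.
\]

We bound the density of $Z$. Fix $z_0\in\Gamma^{(2)}/\Gamma^{(3)}$ and put $z=z_0\prod_\nu z_\nu^{\epsilon_\nu}$, where the $\epsilon_\nu\in\{0,1\}$ are independent and uniform. By Lemma \ref{lem:commutator}, the representatives of $\psi(z)$ are the vectors
\[
x_0+\sum_\nu\epsilon_\nu w_\nu,
\]
where $x_0$ runs through the $\#\cK$ representatives of $\psi(z_0)$.

Fix $x_0$. Each $y\in Y$ comes from a spread solution, and $4\le j\le t$, so $w_\nu(y)\ne0$ for some $\nu$. Hence the expected number of zero entries is at most $\frac12\#Y$. Changing one $\epsilon_\nu$ alters $O(M^{t-j})$ entries, because $O(1)$ elements of $Y$ lie over each $d$. By McDiarmid's inequality \cite{McD}, a function of independent variables which changes by at most $\delta_\nu$ when the variable with index $\nu$ is changed exceeds its mean by $u$ or more with probability at most $\exp(-2u^2/\sum\delta_\nu^2)$. Here $u=\#Y/10\ge\eta M^t/10$ and $\sum\delta_\nu^2=O(M^{2t-j})$. So there are at least $\frac35\#Y$ zero entries with probability at most $\exp(-c\eta^2M^j)$, where $c>0$ depends only on $E$ and $t$.

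Summing over $x_0$ and averaging over $z_0$ shows that $Z$ has density at most $\#\cK\cdot\exp(-c\eta^2M^j)$. Let $\cB_k$ be the union of the sets $\sigma_{p_0}Z$ over all cosets and types. Since $k+1=j-1$, Lemmas \ref{lem:types}(iii) and \ref{lem:index} show that its density in each coset is at most
\[
\exp\big(O(M^{j-1})-c\eta^2M^j\big).
\]
This is less than $\eta/t$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Put $l=2\lfloor t/2\rfloor$, and let $\cB$ be the union of the conjugacy classes contained in $\cB_2\cup\cB_4\cup\dots\cup\cB_{l-2}$. It has density at most $\eta$. If $\mathrm{Frob}_p\notin\cB$, we can mark $p$ so that $\sigma_p$ lies in none of these $\cB_k$. Lemma \ref{lem:generic} gives $\#Y_2(p)\le\#\cN\cdot2^{t/10}M^t$. Unless $p$ is one of the exceptions, Proposition \ref{prop:decay} then yields
\[
\#Y_l(p)\le\big(\#\cN\cdot2^{t/10}(4/5)^{\lfloor t/2\rfloor-1}+\eta\big)M^t .
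\]
We have $2^{1/10}(4/5)^{1/2}<0.96$. By Lemma \ref{lem:generic}, every $d\in\cD$ with $(d,p)$ generic and $r(dp)\ge2$ occurs in a triple of $Y_l(p)$.
\end{proof}

To pass from grids to integers, fix $t\ge4$, take $\eta=0.96^t$, and fix $M$ as in Theorem \ref{thm:grid}. Smaller values of $t$ are covered by enlarging $C$. Divide the primes outside $S_0$ into \emph{blocks} of $M$ consecutive primes. In all but finitely many blocks, any two primes have ratio at most $2^{1/t}$. Any $t$ distinct blocks with this property define a grid whose elements differ by a factor at most $2$. We call these grids \emph{standard}. They are pairwise disjoint.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the bound for $\cP_{t+1}(X)$. By Lemma \ref{lem:equi} we may restrict to $n=dp$, where $p>X_1$ and the prime factors of $d$ lie in $(X_0,X_1]$. By the same lemma and Proposition \ref{prop:generic}, the non-generic pairs form a proportion $O_E(0.97^t)+o(1)$. The $d$ with two prime factors in one block contribute $o((\log\log X)^t)$ to $\sum1/d$, so they are negligible. For large $X$, every other $d$ lies in a standard grid $\cD$ whose primes are at most $2X_1$.

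Lagarias, Montgomery and Odlyzko \cite[Thm.~1.4]{LMO} proved the following, with absolute implied constants. Let $L/\Q$ be Galois with absolute discriminant $\Delta$, and let $\cB$ be a conjugacy class of density $\delta$. Then $O(\delta\,\mathrm{Li}(x))$ primes $p\le x$ have Frobenius in $\cB$, provided that
\[
\log x\gg\log\Delta\cdot\log\log\Delta\cdot\log\log\log(e^{20}\Delta).
\]
The same bound follows for unions of classes. The field $L_3$ attached to $\cD$ has degree $O_{E,t,M}(1)$ and is unramified outside $S\cup\{\infty\}$, so $\log\Delta=O_{E,t,M}(\log X_1)$. The proviso therefore holds for $x=X/\min\cD$ and large $X$, uniformly in $\cD$.

By Theorem \ref{thm:grid}, the number of generic pairs with $d\in\cD$, $dp\le X$ and $r(dp)\ge2$ is now
\[
\ll_E0.96^tM^t\,\mathrm{Li}(X/\min\cD)\ll0.96^t\frac X{\log X}\sum_{d\in\cD}\frac1d ,
\]
where the boundedly many exceptional primes are absorbed for large $X$. The sum of $1/d$ over all these grids is at most $(1+o(1))(\log\log X)^t/t!$. Landau's formula completes the proof.
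\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
As in the previous proof, almost all $d\in\cP_t(D)$ lie in standard grids as $D\to\infty$. These grids are contained in $\cP_t(2D)$, which has $(2+o(1))\#\cP_t(D)$ elements. For fixed $D$ there are finitely many of them. Theorem \ref{thm:grid} and Chebotar\"ev's theorem thus bound the proportion of generic pairs with $r(dp)\ge2$ by $O_E(0.96^t)$ in the iterated limit. For fixed $d$, the symbols involving $p$ are equidistributed by Dirichlet's theorem. Lemma \ref{lem:equi} and Proposition \ref{prop:generic} then bound the proportion of non-generic pairs by $O_E(0.97^t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:x015}]
Take $E=X_0(15)_{-1}$. As $X_0(15)$ has rank $0$ over $\Q$, its rank over $\Q(\sqrt{-n})$ is that of $E_n$ over $\Q$. By Monsky \cite{Mo}, the root number of $E_n$ is $(-1)^{r(n)}$. So if $n$ satisfies \eqref{eq:root} and $r(n)\le1$, the rank is $0$. For $n$ prime to $15$, condition \eqref{eq:root} says that $\left(\frac n{15}\right)=1$. By Lemma \ref{lem:equi} this holds for half of $\cP_t(X)$ in the limit, and (i) follows from Theorem \ref{thm:main}.

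For (ii), let $\delta(d)$ be the lower density of the primes $p$ with $r(dp)\ge2$. By Fatou's lemma and Theorem \ref{thm:prime}, the mean of $\delta(d)$ over $\cP_t(D)$ is at most $\varepsilon/4$ when $t$ is large and $D$ is large in terms of $t$. Then $\delta(d)\le\varepsilon/2$ for at least half of these $d$. Almost all of them are prime to $15$, and for such $d$ half of the primes $p$ make $dp$ satisfy \eqref{eq:root}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Theorem \ref{thm:grid} does not provide a governing field for any single family $E_{dp}$ with $d$ fixed. The Frobenius element of $p$ bounds the number of exceptional $d$ in the grid, but the theorem does not say which ones they are. This is why Corollary \ref{cor:x015}(ii) concerns upper density. Individual governing fields are not expected at this depth: for the $16$-rank of the class group of $\Q(\sqrt{-p})$, Koymans and Milovic \cite{KM} rule them out under a conjecture on short character sums.

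The commutators of Lemma \ref{lem:commutator} use $j$ prime factors of $d$ to control lifting modulo $2^j$. With $t$ factors the argument therefore stops at a $2^t$-descent, and it says nothing new about the fields $\Q(\sqrt{-p})$ themselves. We have not tried to optimise the constant $0.97$.

Since $r(n)$ is an isogeny invariant, the results hold for every curve isogenous over $\Q$ to one with full rational $2$-torsion. No condition on cyclic $4$-isogenies is needed. Rationality of $E[2]$ is used to work with pro-$2$ groups, to split the lattice in Lemma \ref{lem:lattice}, and to express the first descent by Legendre symbols. We have not treated the remaining elliptic curves.

\end{document}
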